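\documentclass{article}
\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\allowdisplaybreaks

\begin{document}

\title{On maximal correlation, the entropy of dependent sums\\ and the fractional Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Madiman-Barron inequality for the maximal correlation coefficient yields the monotonicity of entropy and the entropy power inequalities for overlapping sums of independent random vectors. We extend these entropy inequalities to arbitrarily dependent random vectors. The error depends on the joint law only through the deficit in Shearer's inequality, and its order in this deficit and in the dimension is optimal. We then study the fractional Young inequality conjectured by Bobkov, Madiman and Wang, for exponents $r$ close to $1$. For every regular hypergraph and every dimension $d$, we prove it with the conjectured constant up to a factor $\exp(O(d(r-1)^2))$. For regular hypergraphs containing the singletons, and additive exponents, we prove it with exactly the conjectured constant. We also show that the conjecture can fail when the exponents of the partial convolutions exceed $2$.
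\end{abstract}

\section{Introduction}
The maximal correlation coefficient $R(X,Y)$ of two random variables is given by
\[R^2(X,Y)=\sup\{\Var(E[u(X)|Y]):\Var(u(X))\leq 1\}.\]
Let $X=(X_1,\ldots,X_n)$ have independent coordinates, and write $X_s=(X_j)_{j\in s}$ for $s\subset[n]=\{1,\ldots,n\}$. For a random set $T\subset[n]$ independent of $X$, the Madiman-Barron inequality \cite{MB} states that
\begin{equation}\label{eq: MB}
R^2(X,(T,X_T))\leq\max_jP(j\in T).
\end{equation}
We use the formulation of Chang and Chen \cite[Theorem~1.4]{CC}, who proved that equality holds for non-degenerate coordinates, extended the result to two random subvectors, and deduced inequalities for the Fisher information. The inequality \eqref{eq: MB} contains the Dembo-Kagan-Shepp inequality \cite{DKS}.

The main application of \eqref{eq: MB} concerns the differential entropy $h$ of sums. Throughout the paper, $\G$ is a \emph{$k$-regular hypergraph with $m$ edges}: a list of $m$ non-empty subsets of $[n]$, repetitions allowed, in which every $j\in[n]$ occurs exactly $k\geq1$ times. Thus $k\leq m$. Sums and products over $s$ run over $\G$. For random vectors $X_j\in\mathbb{R}^d$, put $S_s=\sum_{j\in s}X_j$ and $S=S_{[n]}$. If the $X_j$ are independent, then
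\begin{equation}\label{eq: EPI}
e^{2h(S)/d}\geq\frac1k\sum_se^{2h(S_s)/d},
\end{equation}
see \cite{MB}. For the hypergraph of singletons, this is the entropy power inequality of Shannon and Stam \cite{Stam}. For the hypergraph of all sets of size $n-1$, it is the theorem of Artstein, Ball, Barthe and Naor \cite{ABBN}, which shows that entropy increases along the central limit theorem. Courtade \cite{Courtade} derived this monotonicity directly from \cite{DKS}.

For singletons, much more is known. Let $p'=p/(p-1)$ and $C_p=(p^{1/p}/p'^{1/p'})^{1/2}$. Lieb \cite{Lieb} showed that the entropy power inequality is the limit, as the exponents tend to $1$, of the sharp Young inequality of Beckner \cite{Beckner} and Brascamp and Lieb \cite{BL}. Bobkov, Madiman and Wang \cite{BMW} conjectured that \eqref{eq: EPI} has the same origin. For non-negative integrable functions $f_1,\ldots,f_n$ on $\mathbb{R}^d$, let $f_s$ be the convolution of the $f_j$ with $j\in s$. Their \emph{fractional Young inequality} reads
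\begin{equation}\label{eq: Young}
C_r^d\|f_{[n]}\|_r\leq\prod_s\left(C_{p_s}^d\|f_s\|_{p_s}\right)^{1/k},
\end{equation}
where
\begin{equation}\label{eq: exponents}
r,p_s\in(1,\infty)\quad\text{and}\quad\frac1{r'}=\frac1k\sum_s\frac1{p_s'}.
\end{equation}
They proved it for $p_s\leq2\leq r$ by means of the sharp Hausdorff-Young inequality. This range does not reach the limit $r\downarrow1$, which gives \eqref{eq: EPI} and motivates the conjecture. They also proposed a reverse inequality for exponents below $1$, whose consequence for volumes was disproved in high dimension in \cite{FMMZ}. We only consider \eqref{eq: Young}.

The sharp Young inequality is dual to an entropy inequality for \emph{dependent} summands \cite{CCE}. Other entropy power inequalities under dependence appear in \cite{CS,Johnson}. These results compare a sum with its individual summands. For overlapping sums the difficulty is that \eqref{eq: MB} is unstable: a dependence confined to an event of very small probability can raise the maximal correlation to $1$. We know of no earlier version of \eqref{eq: EPI} for general dependent summands, and of no case of \eqref{eq: Young} with $r<2$ beyond what follows from the inequalities of Young and H\"older. Our main results are as follows.

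\subsection{Entropy of overlapping sums of dependent vectors}
Call $X=(X_1,\ldots,X_n)\in(\mathbb{R}^d)^n$ \emph{admissible} if it has a density, a finite second moment and finite entropy. We measure its dependence by the deficit in Shearer's inequality,
\[\Delta=\Delta(X)=\frac1k\sum_sh(X_s)-h(X).\]
It satisfies $0\leq\Delta\leq\sum_jh(X_j)-h(X)$, so it vanishes for independent coordinates.

\begin{theorem}\label{thm: dependent}
For every regular hypergraph and every admissible $X$,
\[h(S)\geq\frac d2\log\left(\frac1k\sum_se^{2h(S_s)/d}\right)-4\sqrt{md\Delta}-12m\Delta.\]
\end{theorem}

No smoothness, convexity or mixing condition is assumed. For an exchangeable vector, Theorem~\ref{thm: dependent} extends the monotonicity of entropy:
\[h\left(\frac{X_1+\cdots+X_n}{\sqrt n}\right)\geq h\left(\frac{X_1+\cdots+X_{n-1}}{\sqrt{n-1}}\right)-4\sqrt{nd\Delta}-12n\Delta,\]
where $\Delta=\frac n{n-1}h(X_1,\ldots,X_{n-1})-h(X)$. Error terms of both orders $\sqrt{d\Delta}$ and $\Delta$ are necessary, see Example~\ref{exam: Gaussian}. We have not optimized the dependence on $m$.

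\subsection{The fractional Young inequality for all hypergraphs}
The logarithm of the constant in \eqref{eq: Young} is typically of order $d(r-1)$ as $r\downarrow1$. We prove the conjecture with an error of the next order.

\begin{theorem}\label{thm: all}
Assume \eqref{eq: exponents} and $r'\geq12m$. Then for all non-negative integrable $f_1,\ldots,f_n$ on $\mathbb{R}^d$,
\[C_r^d\|f_{[n]}\|_r\leq\exp\left(\frac{5md}{r'^2}\right)\prod_s\left(C_{p_s}^d\|f_s\|_{p_s}\right)^{1/k}.\]
\end{theorem}

The extra factor disappears when one raises the inequality to the power $r'$ and lets $r\downarrow1$. Hence \eqref{eq: EPI}, with its sharp constant, is indeed the limit of a convolution inequality. In terms of the R\'enyi entropy $h_p=-p'\log\|f\|_p$ of a density $f$, the proof gives the following.

\begin{corollary}\label{cor: Renyi}
Let $X_1,\ldots,X_n$, $n\geq2$, be i.i.d. random vectors in $\mathbb{R}^d$ with a density. If $r'\geq12n$ and $(n-1)p'=nr'$, then
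\[h_r\left(\frac{X_1+\cdots+X_n}{\sqrt n}\right)\geq h_p\left(\frac{X_1+\cdots+X_{n-1}}{\sqrt{n-1}}\right)-\frac{4nd}{r'}.\]
\end{corollary}

\subsection{The sharp constant}
Call the exponents \emph{additive} if there are $p_1,\ldots,p_n\in(1,\infty)$ such that $1/p_s'=\sum_{j\in s}1/p_j'$ for all $s\in\G$. Then $1/r'=\sum_j1/p_j'$, and Gaussian densities $f_j$ with covariance matrices $I/p_j'$ give equality in \eqref{eq: Young}. The error in Theorem~\ref{thm: all} can be removed by giving a small weight to the singletons.

\begin{theorem}\label{thm: sharp}
Assume that the exponents in \eqref{eq: exponents} are additive, and let $75m/\sqrt{r'}\leq\eta\leq1$. Then for all non-negative integrable $f_1,\ldots,f_n$ on $\mathbb{R}^d$,
\begin{equation}\label{eq: sharp}
\left(C_r^d\|f_{[n]}\|_r\right)^{1+\eta}\leq\prod_s\left(C_{p_s}^d\|f_s\|_{p_s}\right)^{1/k}\prod_{j=1}^n\left(C_{p_j}^d\|f_j\|_{p_j}\right)^{\eta},
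\end{equation}
with equality for the above Gaussian densities. In particular, if $\G$ contains all singletons, then the conjectured inequality \eqref{eq: Young} holds in every dimension for all additive exponents with $r'\geq(75mk)^2$.
\end{theorem}

Since $\eta$ may tend to $0$ as $r\downarrow1$, this family of exact inequalities also has the monotonicity theorem of \cite{ABBN} as a limit. Some restriction on the exponents in the conjecture is unavoidable.

\begin{proposition}\label{prop: false}
Let $n=3$, let $\G$ consist of the three pairs, and let $p_s=p\in(2,3)$ for all $s$. Then \eqref{eq: Young} fails for some $f_1=f_2=f_3$ on $\mathbb{R}$.
\end{proposition}

\begin{remark}
For this hypergraph, \eqref{eq: Young} holds for $3/2\leq p\leq2$ by \cite{BMW}, so the threshold $p=2$ is exact. We do not settle the conjecture in the whole range $1<r<2$, see Section~\ref{sect: open}.
\end{remark}

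The proof of \eqref{eq: EPI} in \cite{MB} uses independence twice: in \eqref{eq: MB}, and in the fact that the score of $S$ is a conditional expectation of the score of $S_s$. We recover an approximate form of \eqref{eq: MB} by conditioning on an auxiliary variable, chosen so that the entropy functional to be bounded does not decrease. The resulting bound on the maximal correlation tensorizes, and therefore survives the addition of Gaussian noise. The error in the score identity is paid for by the dissipation of a mutual information.

\emph{Organization of the paper}: Section~\ref{sect: prelim} contains the reduction to entropy and the bounds on maximal correlation. The proof of Lemma~\ref{lem: approx} is in the appendix. In Section~\ref{sect: dependent}, we prove Theorems~\ref{thm: dependent} and \ref{thm: all} and Corollary~\ref{cor: Renyi}. In Section~\ref{sect: sharp}, we prove Theorem~\ref{thm: sharp} and Proposition~\ref{prop: false}. Two open problems are stated in Section~\ref{sect: open}.

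\section{Preliminaries}\label{sect: prelim}
For random vectors, we write $\langle U,V\rangle=E[U\cdot V]$ and $\|U\|^2=E|U|^2$. Mutual information is denoted by $I(\cdot\,;\cdot)$. We put $\lambda=1/r'$ and $\lambda_s=1/p_s'$, so that $\lambda=\frac1k\sum_s\lambda_s$. The central object is the functional
\begin{equation}\label{eq: F}
F(X)=h(X)-\lambda h(S)-\frac1k\sum_s\big(h(X_s)-\lambda_sh(S_s)\big)=-\Delta+\frac1k\sum_s\lambda_sh(S_s)-\lambda h(S).
\end{equation}
It is invariant under $X\mapsto cX$ for $c>0$.

\subsection{Basic properties of entropy}
A \emph{grid vector} is a vector $X$ with $X_j=\ell(Y_j+V_j)$, where $\ell>0$, the vector $Y$ takes finitely many values in $(\mathbb{Z}^d)^n$, and the $V_j$ are uniform on $[0,1)^d$, independent of each other and of $Y$.

\begin{lemma}\label{lem: approx}
Let $X$ be admissible. There are grid vectors $X^{(i)}$ such that, for every surjective linear map $B$, the entropy $h(BX)$ is finite and $h(BX^{(i)})\to h(BX)$.
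\end{lemma}

We use de Bruijn's identity \cite{Stam} in the following form. Let $U$ be a bounded random vector and let $G$ be a centered Gaussian vector with invertible covariance matrix $\Sigma$, independent of $(U,W)$. Then for $t>0$,
\begin{equation}\label{eq: de Bruijn}
2t\ddt h(U+\sqrt tG|W)=E[\psi\cdot\Sigma^{-1}\psi],\qquad\psi=E[G|U+\sqrt tG,W].
\end{equation}
Moreover, $h(U+\sqrt tG|W)-h(\sqrt tG)\to0$ as $t\to\infty$, and $h(U+\sqrt tG)\to h(U)$ as $t\to0$ if $U$ has finite entropy.

The next lemma comes from the chain rule proof of Shearer's inequality, as in \cite{MT}.

\begin{lemma}\label{lem: Shearer}
For admissible $X$ and $s\in\G$, we have $I(X_s;X_{s^c})\leq k\Delta$.
\end{lemma}
\begin{proof}
Order $[n]$ so that $s^c$ comes first, and let $a_j$ be the entropy of $X_j$ given the earlier coordinates. Then $h(X)=\sum_ja_j$ and $h(X_{s'})\geq\sum_{j\in s'}a_j$ for every edge $s'$, while $h(X_s)=\sum_{j\in s}a_j+I(X_s;X_{s^c})$. Sum over the edges.
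\end{proof}

\subsection{From entropy to convolution}
The following lemma is a variant of the duality in \cite{CCE}.

\begin{lemma}\label{lem: duality}
Let $f_1,\ldots,f_n$ be non-negative, bounded and compactly supported, with positive integrals. Let $X$ have density proportional to $f_{[n]}(x_1+\cdots+x_n)^{r-1}\prod_jf_j(x_j)$. Then $X$ is admissible and
\[\log\|f_{[n]}\|_r-\frac1k\sum_s\log\|f_s\|_{p_s}\leq F(X).\]
\end{lemma}
\begin{proof}
The density of $X$ is bounded and compactly supported. The density of $X_j$ is at most a constant times $f_j$, so $\log f_j(X_j)$ is integrable. The density of $S$ is $f_{[n]}^r/\|f_{[n]}\|_r^r$. Inserting the densities of $X$ and $S$ in the entropies gives
\[\log\|f_{[n]}\|_r=\sum_jE\log f_j(X_j)+h(X)-\lambda h(S).\]
Let $g_s$ be the density of $S_s$. By the inequalities of Jensen and H\"older,
\[\sum_{j\in s}E\log f_j(X_j)+h(X_s)-\lambda_sh(S_s)\leq\log\int f_sg_s^{\lambda_s}\leq\log\|f_s\|_{p_s}.\]
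Sum over $s$ and divide by $k$. The terms $E\log f_j(X_j)$ cancel by regularity.
\end{proof}

By monotone convergence, it suffices to prove Theorems~\ref{thm: all} and \ref{thm: sharp} for such $f_j$. Note that
\begin{equation}\label{eq: c}
\log C_p=c(1/p'),\qquad c(x)=\tfrac12\big(x\log x-(1-x)\log(1-x)\big).
\end{equation}

\subsection{A Madiman-Barron inequality after conditioning}
We say that a vector $X=(X_1,\ldots,X_n)$ satisfies $\MB(K)$ if
\[\frac1k\sum_s(1-\lambda_s)\|E[u|X_s]\|^2\leq K\|u\|^2\]
for all centered square-integrable functions $u$ of $X$. The inequality then also holds for vector-valued $u$. Equivalently, $R^2(X,(T,X_T))\leq Kk/\sum_s(1-\lambda_s)$, where $T$ is an independent random edge chosen with probability proportional to $1-\lambda_s$. By \eqref{eq: MB}, applied to a uniform edge, independent coordinates satisfy $\MB(1)$.

This property tensorizes in the same way as in the Cs\'aki-Fischer identity, see \cite{CC,BG}.

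\begin{lemma}\label{lem: tensor}
If $X$ and $X'$ are independent and both satisfy $\MB(K)$, then so does $(g_j(X_j,X_j'))_{j\in[n]}$ for any measurable maps $g_j$.
\end{lemma}
\begin{proof}
Let $P_s$ and $P_s'$ be the conditional expectations given $X_s$ and $X_s'$. The conditional expectation given $(X_s,X_s')$ is $P_s\otimes P_s'$. It preserves both summands in
\[L_0^2(X,X')=\big(L_0^2(X)\otimes L^2(X')\big)\oplus L_0^2(X'),\]
where $L^2_0$ denotes the centered functions. On the first summand it is at most $P_s\otimes I$, and on the second it equals $P_s'$. Hence the vector of pairs $(X_j,X_j')$ satisfies $\MB(K)$. Applying the maps $g_j$ only makes the $\sigma$-fields smaller.
\end{proof}

For a random variable $W$, we write $F(X|W)$ for \eqref{eq: F} with every entropy conditioned on $W$. The next lemma is in the spirit of the wringing method \cite{Ahlswede}. The relation between maximal correlation and envelopes of entropy functionals appears in \cite{AGKN}.

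\begin{lemma}\label{lem: wringing}
Let $X$ be a grid vector and let $\theta\geq0$. There is a random variable $W$ with finitely many values such that
\[F(X)+\theta h(X)\leq F(X|W)+\theta h(X|W),\]
and such that, given any value of $W$, the vector $X$ is a grid vector satisfying $\MB(1+\theta)$.
\end{lemma}
\begin{proof}
For a probability vector $\pi$ on the finite range of $Y$, let $X^\pi$ be the corresponding grid vector. The function $\Phi(\pi)=F(X^\pi)+\theta h(X^\pi)$ is continuous. Among all representations of the law of $Y$ as a finite mixture $\sum_wa_w\pi_w$ with $a_w>0$, choose one that maximizes $\sum_wa_w\Phi(\pi_w)$. It exists by Carath\'eodory's theorem and compactness. Let $W$ be the mixing index. Comparison with the trivial mixture gives the stated inequality.

Fix $w$ and work under $\pi=\pi_w$. Let $u$ be a centered function of $Y$. Since splitting $\pi$ further cannot help, for small $\varepsilon$ we have
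\[\Phi(\pi(1+\varepsilon u))+\Phi(\pi(1-\varepsilon u))\leq2\Phi(\pi).\]
These perturbations multiply the density of a linear image $BX$ by $1\pm\varepsilon E[u|BX]$. The sum of the two resulting entropies is $2h(BX)-\varepsilon^2\|E[u|BX]\|^2+O(\varepsilon^4)$. Therefore
\[(1+\theta)\|u\|^2\geq\lambda\|E[u|S]\|^2+\frac1k\sum_s\left(\|E[u|X_s]\|^2-\lambda_s\|E[u|S_s]\|^2\right).\]
Now $\|E[u|S_s]\|\leq\|E[u|X_s]\|$ and $E[u|X_s]=E[u|Y_s]$. Hence $Y$ satisfies $\MB(1+\theta)$. Since $V$ satisfies $\MB(1)$, Lemma~\ref{lem: tensor} completes the proof.
\end{proof}

\section{Arbitrary regular hypergraphs}\label{sect: dependent}
In this section we write $w_s=\lambda_s/\lambda$, so that $\frac1k\sum_sw_s=1$.

\subsection{A weighted inequality}
\begin{proposition}\label{prop: weighted}
Suppose that $\lambda\leq1/(12m)$ and $0<w_s\leq1-5m\lambda$ for all $s$. Then for every admissible $X$,
\[F(X)\leq\frac{d\lambda}{2k}\sum_sw_s\log w_s+2md\lambda^2.\]
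\end{proposition}
\begin{proof}
By Lemma~\ref{lem: approx} and Lemma~\ref{lem: wringing} with $\theta=0$, we may assume that $X$ is a grid vector satisfying $\MB(1)$. For independent summands one would add noise of variance $w_st$ to $S_s$. We add slightly more. Put
\[\gamma=2m\lambda\leq\frac16,\qquad v_s=\frac{w_s}{(1-\gamma)(1-\lambda_s)}.\]
Since $\lambda_s\leq\lambda$ and $(1-\gamma)^2(1-\lambda)\geq1-5m\lambda$, we have $w_s\leq v_s\leq1-\gamma$. Take a standard Brownian motion in $\mathbb{R}^d$ independent of $X$, and let $G$ and $G_s$ be its positions at times $1$ and $v_s$. For fixed $t>0$, define
\[\psi=E[G|S+\sqrt tG],\quad\psi_s=\frac{E[G_s|S_s+\sqrt tG_s]}{v_s},\quad\psi_s^+=\frac{E[G_s|S_s+\sqrt tG_s,X_{s^c}]}{v_s},\]
and $\delta_s=\psi_s^+-\psi_s$. We claim that
\begin{equation}\label{eq: Fisher}
\|\psi\|^2\leq\frac1k\sum_sw_sv_s\|\psi_s\|^2+\frac2{\gamma k}\sum_sv_s\|\delta_s\|^2.
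\end{equation}

Let $L=E[\psi G^{T}]=E[\psi\psi^{T}]$. This symmetric matrix satisfies $0\leq L\leq I$. Write $\psi=LG+\chi$. Then $E\chi=0$, $E[\chi G^T]=0$ and
\begin{equation}\label{eq: split}
\|\psi\|^2=\tr L^2+\|\chi\|^2.
\end{equation}
The vector $\psi$ is a function of $(S_s+\sqrt tG_s,X_{s^c},G-G_s)$, and $G-G_s$ is independent of $(X,G_s)$. Also, $E[G_s|X,G]=v_sG$. Hence
\[\langle\psi_s^+,\psi\rangle=\langle G_s,\psi\rangle/v_s=\langle G,\psi\rangle=\|\psi\|^2,\]
that is,
\begin{equation}\label{eq: score}
\|\psi\|^2=\langle\psi_s,\psi\rangle+\langle\delta_s,LG\rangle+\langle\delta_s,\chi\rangle.
\end{equation}
We bound the three terms. Since $\delta_s$ is orthogonal to functions of $S_s+\sqrt tG_s$,
\[\langle\delta_s,LG\rangle=\langle\delta_s,LG_s\rangle=v_s\langle\delta_s,L\psi_s^+\rangle=v_s\langle\delta_s,L\delta_s\rangle\leq\|\delta_s\|^2.\]
Next, $2\langle\delta_s,\chi\rangle\leq\gamma\|\chi\|^2+\|\delta_s\|^2/\gamma$. Finally, let $\chi_s=E[\chi|X_s,G_s]$. Then $E[\psi|X_s,G_s]=LG_s+\chi_s$, and $\langle LG_s,\chi_s\rangle=v_s\langle LG,\chi\rangle=0$. Thus
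\[2\langle\psi_s,\psi\rangle=2\langle\psi_s,LG_s+\chi_s\rangle\leq v_s\|\psi_s\|^2+\tr L^2+\|\chi_s\|^2/v_s.\]
Inserting these bounds in \eqref{eq: score} and using $2\leq1/\gamma$, we get
\begin{equation}\label{eq: one edge}
2\|\psi\|^2\leq v_s\|\psi_s\|^2+\tr L^2+\frac{\|\chi_s\|^2}{v_s}+\gamma\|\chi\|^2+\frac2\gamma\|\delta_s\|^2.
\end{equation}

Now we use the bound on maximal correlation. Write $\chi=\chi'+\chi''$ with $\chi''=E[\chi|G]$. The Hermite expansion of $\chi''$ starts in degree $2$, so $\|E[\chi''|G_s]\|^2\leq v_s^2\|\chi''\|^2$. The vector $\chi'$ is centered given the Brownian motion. Consequently the conditional expectations of $\chi'$ and $\chi''$ given $(X_s,G_s)$ are orthogonal, and
\[\|\chi_s\|^2\leq\|E[\chi'|X_s,G]\|^2+v_s^2\|\chi''\|^2.\]
Apply $\MB(1)$ to $\chi'$, conditionally on $G$. Since $w_s/v_s=(1-\gamma)(1-\lambda_s)$ and $v_s\leq1-\gamma$,
\[\frac1k\sum_s\frac{w_s}{v_s}\|\chi_s\|^2\leq(1-\gamma)\|\chi'\|^2+\frac1k\sum_sw_sv_s\|\chi''\|^2\leq(1-\gamma)\|\chi\|^2.\]
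Multiply \eqref{eq: one edge} by $w_s/k$ and sum over $s$. By \eqref{eq: split} and $w_s\leq v_s$, we obtain \eqref{eq: Fisher}.

It remains to integrate. By \eqref{eq: de Bruijn},
\begin{gather*}
2t\ddt h(S+\sqrt tG)=\|\psi\|^2,\qquad2t\ddt h(S_s+\sqrt tG_s)=v_s\|\psi_s\|^2,\\
2t\ddt I(S_s+\sqrt tG_s;X_{s^c})=v_s\|\psi_s\|^2-v_s\|\psi_s^+\|^2=-v_s\|\delta_s\|^2.
\end{gather*}
By data processing and Lemma~\ref{lem: Shearer}, this mutual information stays in $[0,k\Delta]$. Hence $\int_0^\infty v_s\|\delta_s\|^2\,\mathrm{d}t/(2t)\leq k\Delta$. As $t\to\infty$,
\[h(S+\sqrt tG)-\frac1k\sum_sw_sh(S_s+\sqrt tG_s)\to-\frac d{2k}\sum_sw_s\log v_s.\]
Integrating \eqref{eq: Fisher} against $\mathrm{d}t/(2t)$ therefore gives
\[\frac1k\sum_sw_sh(S_s)-h(S)\leq\frac d{2k}\sum_sw_s\log v_s+\frac{2m}\gamma\Delta.\]
Here $2m/\gamma=1/\lambda$ and $\log(v_s/w_s)\leq-\log(1-3m\lambda)\leq4m\lambda$. Multiplying by $\lambda$ completes the proof.
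\end{proof}

\subsection{Proof of Theorem~\ref{thm: dependent}}
Put $H=\frac d2\log\big(\frac1k\sum_se^{2h(S_s)/d}\big)$. We first show that
\begin{equation}\label{eq: linear}
H-h(S)\leq\frac\Delta\lambda+4md\lambda\qquad\text{for all }0<\lambda\leq\frac1{12m}.
\end{equation}
Choose $w_s=e^{2(h(S_s)-H)/d}$ and $\lambda_s=\lambda w_s$. If $w_s\leq1-5m\lambda$ for all $s$, then \eqref{eq: linear} follows from Proposition~\ref{prop: weighted}. Otherwise, some edge $s$ satisfies
\[h(S_s)\geq H+\frac d2\log(1-5m\lambda)\geq H-4md\lambda.\]
For this edge, Lemma~\ref{lem: Shearer} gives
\[h(S)\geq h(S|X_{s^c})=h(S_s)-I(S_s;X_{s^c})\geq h(S_s)-k\Delta.\]
Since $k\leq1/\lambda$, \eqref{eq: linear} holds again.

If $\Delta=0$, let $\lambda\to0$ in \eqref{eq: linear}. If $0<\Delta\leq d/(36m)$, take $\lambda=\sqrt{\Delta/(4md)}$, which gives the bound $4\sqrt{md\Delta}$. If $\Delta>d/(36m)$, take $\lambda=1/(12m)$, which gives $12m\Delta+d/3\leq12m\Delta+2\sqrt{md\Delta}$. \qed

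\subsection{Proofs of Theorem~\ref{thm: all} and Corollary~\ref{cor: Renyi}}
Now let $w_s=\lambda_s/\lambda$ be given by the exponents. By concavity of the logarithm,
\[\frac1k\sum_sw_s\Big(h(S_s)-\frac d2\log w_s\Big)\leq H.\]
Together with \eqref{eq: linear} and Lemma~\ref{lem: duality}, this yields
\begin{equation}\label{eq: first order}
\log\|f_{[n]}\|_r-\frac1k\sum_s\log\|f_s\|_{p_s}\leq\frac{d\lambda}{2k}\sum_sw_s\log w_s+4md\lambda^2.
\end{equation}
Since $x-x^2\leq-(1-x)\log(1-x)\leq x$ and $\sum_s\lambda_s^2\leq k^2\lambda^2$, we see from \eqref{eq: c} that
\[\frac1k\sum_s\log C_{p_s}-\log C_r\geq\frac\lambda{2k}\sum_sw_s\log w_s-\frac{k\lambda^2}2.\]
As $k\leq m$, Theorem~\ref{thm: all} follows.

For Corollary~\ref{cor: Renyi}, let $\G$ consist of the sets of size $n-1$. Then $m=n$, $k=n-1$ and $w_s=(n-1)/n$. Divide \eqref{eq: first order} by $\lambda$ and use $h_p(cU)=h_p(U)+d\log c$. \qed

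\subsection{An example}
\begin{example}\label{exam: Gaussian}
Let $n=3$ and let $\G$ consist of the three pairs. Let $X_1,X_2,X_3$ be jointly Gaussian standard vectors in $\mathbb{R}^d$ with $E[X_iX_j^T]=-aI$ for $i\neq j$, where $0<a<1/2$. Then
\[H-h(S)=\frac d2\log\frac{1-a}{1-2a},\qquad\Delta=\frac d2\log\frac{(1-a^2)^{3/2}}{(1+a)^2(1-2a)}.\]
As $a\to0$, we have $\Delta\sim3da^2/4$ and $H-h(S)\sim\sqrt{d\Delta/3}$. As $a\to1/2$, we have $\Delta/d\to\infty$ and $H-h(S)\sim\Delta$. Hence the order of the error in Theorem~\ref{thm: dependent} is optimal in both regimes.
\end{example}

\section{The sharp constant}\label{sect: sharp}
In this section the exponents are additive. Put $\lambda_j=1/p_j'$. For $A\subset[n]$ and $x\in(\mathbb{R}^d)^n$, write $\lambda_A=\sum_{j\in A}\lambda_j$ and $x(A)=\sum_{j\in A}x_j$. Let
\[F_0(X)=h(X)-\lambda h(S)-\sum_j(1-\lambda_j)h(X_j)\]
be the functional \eqref{eq: F} for the hypergraph of singletons. We also use
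\[M_s(X)=h(X_s)+h(S_s,X_{s^c})-h(X)-h(S_s)=I(X_s;X_{s^c}|S_s)\geq0.\]

\subsection{The Gaussian extremizer}
Let $Z=(Z_1,\ldots,Z_n)$ be the increments of a standard Brownian bridge in $\mathbb{R}^d$ over disjoint subintervals of $[0,1]$ of lengths $\lambda_1,\ldots,\lambda_n$. For a family $\A$ of disjoint non-empty subsets of $[n]$ with union $D$, the density of $(Z(A))_{A\in\A}$ at $(x(A))_{A\in\A}$ is proportional to $e^{-Q_\A(x)/2}$, where
\[Q_\A(x)=\sum_{A\in\A}\frac{|x(A)|^2}{\lambda_A}+\frac{|x(D)|^2}{1-\lambda_D}.\]
For each non-empty $s$ we need three families: those corresponding to $X_s$, to $S_s$, and to $(S_s,X_{s^c})$. Their quadratic forms are, respectively,
\begin{gather*}
Q_s(x)=\sum_{j\in s}\frac{|x_j|^2}{\lambda_j}+\frac{|x(s)|^2}{1-\lambda_s},\qquad Q_s^-(x)=\frac{|x(s)|^2}{\lambda_s(1-\lambda_s)},\\
Q_s^+(x)=\frac{|x(s)|^2}{\lambda_s}+\sum_{j\notin s}\frac{|x_j|^2}{\lambda_j}+\frac{|x([n])|^2}{1-\lambda}.
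\end{gather*}
They satisfy
\begin{equation}\label{eq: cancel}
Q_{[n]}-\lambda Q_{[n]}^-=\frac1k\sum_s(Q_s-\lambda_sQ_s^-),\qquad Q_s+Q_s^+=Q_{[n]}+Q_s^-.
\end{equation}
The form of the density of $Z$ shows that $M_s(Z)=0$. The covariance determinants of $Z_s$ and $Z(s)$ are $((1-\lambda_s)\prod_{j\in s}\lambda_j)^d$ and $(\lambda_s(1-\lambda_s))^d$. Hence, by \eqref{eq: c},
\begin{equation}\label{eq: Gaussian value}
F(Z)=\frac dk\sum_s\log C_{p_s}-d\log C_r,\qquad F_0(Z)=d\sum_j\log C_{p_j}-d\log C_r.
\end{equation}

\begin{lemma}\label{lem: Gaussian MB}
The vector $Z$ satisfies $\MB(1)$.
\end{lemma}
\begin{proof}
Let $u$ be a real linear function of $Z$, and let $x=E[uZ]$. Then $\|E[u|Z_s]\|^2=Q_s(x)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq: Qs}
(1-\lambda_s)Q_s(x)\leq\sum_{j\in s}\frac{|x_j|^2}{\lambda_j}.
\end{equation}
Summing gives $\frac1k\sum_s(1-\lambda_s)Q_s(x)\leq Q_{[n]}(x)=\|u\|^2$. Thus $\frac1k\sum_s(1-\lambda_s)\Pi_s\leq I$, where $\Pi_s$ is the restriction of $E[\,\cdot\,|Z_s]$ to linear functions. On the $q$-th Wiener chaos, $E[\,\cdot\,|Z_s]$ acts as $\Pi_s^{\otimes q}\leq\Pi_s\otimes I$, so the same bound holds for every $q\geq1$.
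\end{proof}

\subsection{Proof of Theorem~\ref{thm: sharp}}
The Gaussian density $g$ with covariance matrix $I/p'$ satisfies $C_p^d\|g\|_p=(2\pi)^{-d/(2p')}$, which gives the statement about equality. The vector in Lemma~\ref{lem: duality} does not depend on the hypergraph. Hence, by \eqref{eq: Gaussian value} and Lemma~\ref{lem: approx}, inequality \eqref{eq: sharp} follows once we prove that
\begin{equation}\label{eq: goal}
F(X)+\eta F_0(X)\leq F(Z)+\eta F_0(Z)
\end{equation}
for every grid vector $X$.

Put $\varepsilon=\sqrt\lambda\leq1/75$ and $\theta=15m\varepsilon$. Let $W$ be given by Lemma~\ref{lem: wringing}. Take $Z$ independent of $(X,W)$, set $X^t=X+\sqrt tZ$, and define
\[\Lambda(t)=F(X^t|W)+\frac{2\varepsilon}k\sum_sM_s(X^t|W)+\theta\big(h(X^t|W)-h(X^t)\big)+\eta F_0(X^t).\]
The last term is not conditioned on $W$. By Lemma~\ref{lem: wringing} and $M_s\geq0$, the limit of $\Lambda$ at $0$ is at least the left side of \eqref{eq: goal}. By scale invariance, its limit at infinity is the right side. We show that $\Lambda'\geq0$.

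\emph{Step 1: the derivatives.} Fix $t>0$. Let $P_s$, $P_s^-$ and $P_s^+$ be the conditional expectations given $(X^t_s,W)$, $(X^t(s),W)$ and $(X^t(s),X^t_{s^c},W)$. Put $\zeta=E[Z|X^t,W]$, and define
\[\rho_s=\zeta(s)-P_s^-\zeta(s),\qquad\rho=\rho_{[n]},\qquad e_j=\zeta_j-P_{\{j\}}\zeta_j,\qquad\delta_s=P_s^+\rho_s,\]
\[\mathcal{E}=\sum_j\frac{\|e_j\|^2}{\lambda_j},\qquad N=\mathcal{E}+\|\rho\|^2.\]
Let $\zeta^0,\rho^0,e_j^0,\mathcal{E}^0,N^0$ be the same quantities defined without $W$.

By \eqref{eq: de Bruijn} and orthogonality,
\[2t\ddt h(X^t_s|W)=EQ_s(P_s\zeta)=EQ_s(\zeta)-EQ_s(\zeta-P_s\zeta),\]
and likewise for the other two families. The terms $EQ(\zeta)$ cancel in $F$ and in $M_s$ by \eqref{eq: cancel}. Since $P_{[n]}\zeta=\zeta$, we find
\begin{equation}\label{eq: dF}
2t\ddt F(X^t|W)=\frac{\|\rho\|^2}{1-\lambda}+\frac1k\sum_s\left(EQ_s(\zeta-P_s\zeta)-\frac{\|\rho_s\|^2}{1-\lambda_s}\right)\geq\frac{\|\rho\|^2-\frac1k\sum_s\|\rho_s\|^2}{1-\lambda}.
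\end{equation}
The same identity for the singletons, without $W$, gives
\begin{equation}\label{eq: dF0}
2t\ddt F_0(X^t)=\frac{\|\rho^0\|^2}{1-\lambda}+\mathcal{E}^0\geq N^0.
\end{equation}
Similarly,
\[2t\ddt M_s(X^t|W)=\frac{\|\rho_s\|^2}{\lambda_s(1-\lambda_s)}-EQ_s(\zeta-P_s\zeta)-EQ_s^+(\zeta-P_s^+\zeta).\]
Projecting onto a larger $\sigma$-field reduces the error. Therefore $\|\zeta_j-P_s\zeta_j\|\leq\|e_j\|$ for $j\in s$, $\|\zeta_j-P_s^+\zeta_j\|\leq\|e_j\|$ for $j\notin s$, and $\|\zeta([n])-P_s^+\zeta([n])\|\leq\|\rho\|$. Moreover, $\|\zeta(s)-P_s^+\zeta(s)\|^2=\|\rho_s\|^2-\|\delta_s\|^2$. Using \eqref{eq: Qs}, we obtain
\begin{equation}\label{eq: dM}
2t\ddt M_s(X^t|W)\geq\frac{\|\delta_s\|^2}\lambda-\frac N{1-\lambda}.
\end{equation}
Finally,
\begin{equation}\label{eq: dI}
2t\ddt\big(h(X^t|W)-h(X^t)\big)=EQ_{[n]}(\zeta-\zeta^0)=:J.
\end{equation}

\emph{Step 2: comparison of $\rho_s$ with $P_s\rho$.} Put $b=\sqrt{\lambda\mathcal{E}}$. By the Cauchy-Schwarz inequality, $\|e(A)\|\leq b$ for all $A\subset[n]$. Let $y=\rho-e(s^c)$. The vector
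\[\rho_s-y=P_{[n]}^-\zeta([n])-P_s^-\zeta(s)-\sum_{j\notin s}P_{\{j\}}\zeta_j\]
is a function of $(X^t(s),X^t_{s^c},W)$. Hence $\langle\rho_s,\rho_s-y\rangle=\langle\delta_s,\rho_s-y\rangle$, that is,
\[\|\rho_s\|^2=\langle\rho_s,y\rangle+\|\delta_s\|^2-\langle\delta_s,y\rangle.\]
Also, $\rho_s-P_s\rho_s=e(s)-P_se(s)$ has norm at most $b$, so $\langle\rho_s,\rho\rangle\leq\|\rho_s\|\|P_s\rho\|+b\|\rho\|$. It follows that
\[\|\rho_s\|^2\leq\|\rho_s\|(\|P_s\rho\|+b)+b\|\rho\|+\|\delta_s\|^2+\|\delta_s\|(\|\rho\|+b).\]
Since $x^2\leq\alpha x+\beta$ implies $x^2\leq\alpha^2+2\beta$, we get
\[\|\rho_s\|^2\leq\|P_s\rho\|^2+4b\|\rho\|+b^2+2\|\delta_s\|^2+\frac{\|\delta_s\|^2}\varepsilon+\varepsilon(\|\rho\|+b)^2.\]
Here $2b\|\rho\|\leq\varepsilon N$, $b^2\leq\varepsilon^2N$ and $(\|\rho\|+b)^2\leq(1+\varepsilon^2)N$. Thus
\begin{equation}\label{eq: compare}
\|\rho_s\|^2\leq\|P_s\rho\|^2+4\varepsilon N+\left(2+\frac1\varepsilon\right)\|\delta_s\|^2.
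\end{equation}

\emph{Step 3: the bound on maximal correlation.} By Lemmas~\ref{lem: tensor}, \ref{lem: wringing} and \ref{lem: Gaussian MB}, the vector $X^t$ satisfies $\MB(1+\theta)$ given $W$. Since $E[\rho|W]=0$,
\[\frac1k\sum_s\|P_s\rho\|^2\leq\frac{1+\theta}{1-\lambda}\|\rho\|^2.\]
Combine this with \eqref{eq: dF}, \eqref{eq: dM} and \eqref{eq: compare}. The terms $\|\delta_s\|^2$ have non-negative total coefficient, because $(2+1/\varepsilon)/(1-\lambda)\leq2/\varepsilon=2\varepsilon/\lambda$. We obtain
\begin{equation}\label{eq: loss}
2t\ddt\left(F(X^t|W)+\frac{2\varepsilon}k\sum_sM_s(X^t|W)\right)\geq-\frac{\theta+\lambda}{(1-\lambda)^2}\|\rho\|^2-\frac{6m\varepsilon}{1-\lambda}N\geq-2\theta\|\rho\|^2-7m\varepsilon N.
\end{equation}

\emph{Step 4: removing the conditioning.} Conditional expectations minimize the mean square error, so
\[\|e_j\|\leq\|e_j^0\|+\|\zeta_j-\zeta_j^0\|,\qquad\|\rho\|\leq\|\rho^0\|+\|(\zeta-\zeta^0)([n])\|.\]
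By the definition of $J$, this gives $N\leq2N^0+2J$. The Cauchy-Schwarz inequality gives $\|(\zeta-\zeta^0)([n])\|^2\leq\lambda J$, and hence $\|\rho\|^2\leq2N^0+2\lambda J$. By \eqref{eq: dF0}, \eqref{eq: dI} and \eqref{eq: loss},
\begin{align*}
2t\Lambda'(t)&\geq(\eta-4\theta-14m\varepsilon)N^0+(\theta-4\theta\lambda-14m\varepsilon)J\\
&=(\eta-74m\varepsilon)N^0+m\varepsilon(1-60\lambda)J\geq0.
\end{align*}
This proves \eqref{eq: goal}, and therefore \eqref{eq: sharp}.

Suppose now that $\G$ contains all singletons and $r'\geq(75mk)^2$. If $k=1$, then \eqref{eq: Young} is the sharp Young inequality. If $k\geq2$, remove one copy of each singleton and apply \eqref{eq: sharp} to the remaining $(k-1)$-regular hypergraph with $\eta=1/(k-1)$. Raising the result to the power $(k-1)/k$ gives \eqref{eq: Young}. \qed

\subsection{Proof of Proposition~\ref{prop: false}}
Put $\tau=2p'\in(3,4)$ and $\lambda_1=\lambda_2=\lambda_3=1/\tau$. Let $r_j=\tau/(\tau-j)$, so that $r_2=p$ and $r_3=r$. Let $g$ be the centered Gaussian density of variance $1/\tau$, which gives equality in \eqref{eq: Young}. It suffices to show that $g$ is not a maximizer of
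\[f\mapsto\tfrac13\log\|f^{*3}\|_{r_3}-\tfrac12\log\|f^{*2}\|_{r_2}.\]
For $j=2,3$, the density of $(Z_1,\ldots,Z_j)$ is proportional to $g^{*j}(z_1+\cdots+z_j)^{r_j-1}\prod_{i\leq j}g(z_i)$. Let $u$ be bounded with $Eu(Z_1)=0$, and let $f=g(1+\varepsilon u)$ for small $\varepsilon$. Then
\[\frac{\|f^{*j}\|_{r_j}^{r_j}}{\|g^{*j}\|_{r_j}^{r_j}}=E\left[\Big(E\Big[\prod_{i\leq j}(1+\varepsilon u(Z_i))\,\Big|\,Z([j])\Big]\Big)^{r_j}\right].\]
Expanding in $\varepsilon$, we get $\frac1j\log(\|f^{*j}\|_{r_j}/\|g^{*j}\|_{r_j})=\frac{\varepsilon^2}2B_j(u)+O(\varepsilon^3)$, where
\[B_j(u)=(j-1)E[u(Z_1)u(Z_2)]+\frac{j^2}{\tau-j}\big\|E[u(Z_1)|Z([j])]\big\|^2.\]
These quadratic forms are continuous on $L^2$ of the law of $Z_1$. Hence it is enough to find a centered square-integrable $u$ with $B_3(u)>B_2(u)$.

The correlation of $Z_1$ and $Z_2$ is $-1/(\tau-1)$, and the squared correlation of $Z_1$ and $Z([j])$ is $(\tau-j)/(j(\tau-1))$. For the normalized Hermite polynomial $u$ of even degree $q$, this gives
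\[(\tau-1)^q\big(B_3(u)-B_2(u)\big)=1+3\left(\frac{\tau-3}3\right)^{q-1}-2\left(\frac{\tau-2}2\right)^{q-1}.\]
Since $\tau<4$, the right side is positive for large $q$. \qed

\section{Open problems}\label{sect: open}
\begin{enumerate}
\item Can one take $\eta=0$ in Theorem~\ref{thm: sharp} when $r$ is close to $1$? The first case is the hypergraph of pairs in $[3]$.
\item Does \eqref{eq: Young} hold whenever $p_s\leq2$ for all $s$?
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem: approx}}
Condition $X$ on a large cube. As the cube grows, the law, the second moment and the entropy converge to those of $X$ by dominated convergence. Next, average the density over the cells of a fine grid. This does not decrease the entropy, by Jensen's inequality. In this way we find grid vectors $X^{(i)}$ converging to $X$ in distribution, with convergent second moments and $\liminf h(X^{(i)})\geq h(X)$.

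Complete $B$ to an invertible linear map $(B,B')$. Then
\[h(BX)+h(B'X|BX)=h(X)+\log|\det(B,B')|.\]
Both terms on the left are bounded above in terms of the second moment, so both are finite. Up to constants and second moments, they are the negatives of two relative entropies: that of $\mathrm{Law}(BX)$ with respect to a standard Gaussian law, and that of $\mathrm{Law}(BX,B'X)$ with respect to the product of $\mathrm{Law}(BX)$ and a standard Gaussian law. Relative entropy is jointly lower semicontinuous under weak convergence. Hence, along the sequence $X^{(i)}$, the upper limit of each term is at most its value at $X$. The lower limit of their sum is at least its value at $X$, so both terms converge. \qed

\end{document}
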